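# Coarsening of Step Bunches from Random Initial Data in the Discrete Lennard–Jones $(0,n)$ Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Steps on a strained vicinal surface attract at long range and repel at short range, and their energy is minimized by a bunched configuration. We study how bunches develop in time in the discrete model of Tersoff et al. without deposition. The model has unstable equilibria, so no lower bound on the coarsening rate can hold for all initial data. We prove that random step trains nevertheless coarsen at a power rate, uniformly in the number of steps. For independent terrace lengths, the energy released per step lies between $t^{1/6}$ and $t^{1/3}$, up to logarithms. For a stationary ergodic train with slowly decaying correlations, the two bounds match and the coarsening exponent is exactly $1/3$. The mean bunch size obeys the same bounds, the lower one along a sequence of times. The main step is a deterministic inequality: an initial undulation of amplitude $a$ forces the release of an energy of order at least $a$ per step.

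## 1 Introduction

A strained film on a vicinal substrate can lower its elastic energy by collecting its atomic steps into bunches. The bunches then merge, and their size grows with time. The standard description of this process is the model of Tersoff, Phang, Zhang and Lagally [14, 10]. It follows the step positions $x_i<x_{i+1}$ and the terrace lengths $l_i=x_{i+1}-x_i$. Without deposition, and in suitable units, it reads
$$
\frac{dx_i}{dt}=\frac{\mu_{i+1}-\mu_i}{l_i}-\frac{\mu_i-\mu_{i-1}}{l_{i-1}},\qquad \mu_i=\sum_{j\ne i}V'(x_i-x_j),\tag{1}
$$
where
$$
V(x)=\log|x|+\frac{\varepsilon}{n}|x|^{-n},\qquad n>1 .
$$
The first term of $V$ is the force monopole attraction. The second is the force dipole repulsion, with physical exponent $n=2$. In the terminology of [12], $V$ is the Lennard–Jones $(0,n)$ potential. It is concave for
$$|x|\ge l_{**}:=((n+1)\varepsilon)^{1/n}.$$

The rigorous theory of bunching in (1) concerns static configurations. Luo, Xiang and Yip found scaling laws for the energy and shape of minimizers when $n=2$ [11]. They then treated general Lennard–Jones $(m,n)$ potentials [12] and the continuum model of Xiang [15, 13]. Existence of solutions of the continuum equation is proved in [2], and a continuum limit for smooth solutions in [4]. The growth of bunches in time has been studied by simulation [14, 8]. We know of no published bound on its rate.

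This leaves the basic dynamical question open. Does a long, slightly irregular step train keep coarsening, and how fast?

Upper bounds on coarsening rates can often be derived from energy dissipation, following Kohn and Otto [7]. Lower bounds are different, because they are false for some data. The uniform train is an equilibrium of (1), and a periodic train stays periodic. A lower bound must therefore use a property of typical data that survives all the earlier nonlinear stages of the evolution. Such bounds are known for mean-field models [1]. For spatially extended deterministic systems they are much harder. Even for the nearest-neighbor model of [5], finding conditions on the data that imply one is posed as an open problem in [3].

We prove such a lower bound for (1). Bunches that have already formed exert a pressure, and this pressure could hold a long wave in equilibrium forever. We show that a long wave of small amplitude can be stopped in no other way. We also show that the pressure is controlled by the energy already released. Hence a wave of amplitude $a$ forces the release of an energy of order $a$, whatever happens at smaller scales. A random train contains such waves at every wavelength.

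## 2 Main Results

We consider periodic trains with $N$ steps per period and mean terrace length one, so that $x_{i+N}=x_i+N$. The sum in (1) is a principal value. The energy per step is
$$
E=\frac1N\sum_{1\le i<j\le N}\log\Big(2\sin\frac{\pi(x_j-x_i)}N\Big)+\frac\varepsilon nR,\qquad R=\frac1N\sum_{i=1}^N\sum_{j>i}(x_j-x_i)^{-n}.
$$
Then $\mu_i=N\,\partial E/\partial x_i$. With $J_i=(\mu_{i+1}-\mu_i)/l_i$, we have
$$
\frac{dE}{dt}=-D,\qquad D=\frac1N\sum_{i=1}^N l_iJ_i^2 .
$$
Since $E\to+\infty$ when a terrace collapses, solutions exist for all time.

Throughout, $n>1$ and $0<\varepsilon\le\varepsilon_0(n)$ are fixed. The second condition says that $l_{**}$ is small compared with the mean terrace length, which is the regime of small miscut. The constants $c,C>0$ may depend on $n$ and $\varepsilon$, and in Theorem 1 on the law of the data. They never depend on $N$, on $t$, or on the particular initial train.

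**Definition 1** (energy drop $\Delta$ and bunch size $L$). The energy drop is $\Delta(t)=E(0)-E(t)$. A *bunch* is a maximal run of consecutive steps separated by terraces of length at most $l_{**}$. If $h_b$ is the number of steps in the bunch $b$, we set
$$
L(t)=\frac1N\sum_b h_b^2 ,
$$
summing over the bunches of one period. Thus $L$ is the expected size of the bunch that contains a randomly chosen step.

Our main result concerns random trains. Let $\sigma^{(p)}$, $p\ge0$, be independent stationary Markov chains on $\{\pm1\}$, where $\sigma^{(p)}$ changes sign with probability $2^{-p-1}$ at each site. We consider three kinds of centered stationary ergodic sequences $(\xi_i)$, each with an associated rate $\phi$:

1. The $\xi_i$ are independent, identically distributed and not identically zero. Here $\phi(t)=(t/\log t)^{1/6}$.
2. $\xi_i=w\sum_p2^{-(1-H)p}\sigma_i^{(p)}$ with $\frac12<H<1$ and $w>0$. Here $\phi(t)=(t/\log t)^{H/3}$.
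3. $\xi_i=w\sum_p(p+1)^{-2}\sigma_i^{(p)}$ with $w>0$. Here $\phi(t)=t^{1/3}(\log t)^{-7/3}$.

Case 2 has Hurst exponent $H$. Case 3 is a form of $1/f$ noise. In all cases we assume $|\xi_i|\le1/40$, and start (1) from
$$
l_i(0)=1+\xi_i-\frac1N\sum_{j=1}^N\xi_j,\qquad 1\le i\le N .
$$

**Theorem 1** (coarsening of random trains). *There is $t_0$ with the following property. Almost surely, for every $T$ and all sufficiently large $N$, the following hold for all $t\in[t_0,T]$.*

*(A) Energy:*
$$c\,\phi(t)\le\Delta(t)\le C\,t^{1/3}(\log t)^{4/3}.$$

*(B) Bunch size: $L(t)\le C(t\log t)^{1/3}$, and there is $t'\in[t,t^{11}]$ with*
$$L(t')\ge c\,\frac{\phi(t')}{\log t'}.$$
*In case 3 one can take $t'\le t(\log t)^{210}$.*

Theorem 1 follows from three deterministic results. To state them, fix a nonzero function $\Phi$ whose Fourier transform $\hat\Phi$ is smooth and supported in $[1,2]$.

**Definition 2** (amplitude $a_\ell$ and roughness $\beta_\ell$). An initial train is *admissible* if $|l_i(0)-1|\le1/20$ for all $i$. Put $u_i=x_i(0)-i$ and
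$$
v(s)^2=\max_{1\le j\le s}\frac1N\sum_{i=1}^N(u_{i+j}-u_i)^2 .
$$
For $\ell\ge2$ define
$$
a_\ell=\frac1N\sum_{i=1}^N\Big|\frac1\ell\sum_{j\in\mathbb Z}\Phi\Big(\frac j\ell\Big)u_{i-j}\Big|,\qquad 
\beta_\ell=1+\int_1^\ell\frac{v(s)^2}{s^2}\,ds .
$$

So $a_\ell$ is the mean amplitude of the initial displacement at wavelengths of order $\ell$. The quantity $\beta_\ell$ controls the initial elastic energy at scales up to $\ell$. For independent terraces, $a_\ell\sim\ell^{1/2}$ and $\beta_\ell\sim\log\ell$.

**Theorem 2** (lower bound). *For every admissible train and every $\ell\ge2$,*
$$\Delta(\ell^3\log\ell)\ge c\,a_\ell-C\beta_\ell .$$

**Theorem 3** (upper bounds). *For every admissible train and every $t\ge2$:*

*(A) $\Delta(t)\le Ct^{1/3}(\log t)^{4/3}$;*

*(B) $L(t)\le C(t\log t)^{1/3}$.*

**Theorem 4** (released energy produces bunches). *Let the train be admissible, $t\ge2$ and $\Delta(t)\ge1$. Then $L(t')\ge c\,\Delta(t')/\log t'$ for some $t'$ with*
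$$
t\le t'\le t+Ct\Big(\frac{t^{1/3}}{\Delta(t)}\Big)^{57}(\log t)^{76}.
$$

**Remark 1.**

1. Case 3 shows that the exponent $1/3$ in Theorem 3 cannot be lowered, even for stationary ergodic data.
2. For independent terraces we expect the exponent $1/3$ as well, but we do not prove this. Our argument uses only the fluctuations present in the initial data, and not those generated by earlier mergers.
3. The lower bound for $\Delta$ holds at all large times. The lower bound for $L$ is proved only along a sequence of times.
4. We do not treat a nonzero deposition flux, or attraction exponents $m\neq0$.

Section 3 explains the scaling, splits the energy by length scale, and proves Theorem 3(A). The other statements are proved in Section 4. The Appendix contains the calculations for the initial train.

## 3 Heuristic Scaling and Upper Bound for the Energy Drop

For $N$-periodic functions and measures we write
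$$
\|f\|_p^p=\frac1N\int_0^N|f|^p,\qquad \hat f_k=\frac1N\int_0^Nfe^{-\mathrm ikx},\qquad k\in\tfrac{2\pi}N\mathbb Z .
$$
Let $\rho=\sum_{i\in\mathbb Z}\delta_{x_i}$. Let $\mu(x)$ be the piecewise linear interpolant of the $\mu_i$, and let $J=\mu'$. Then $D=\|J\|_2^2$. Summation by parts in (1) gives $\frac d{dt}\sum_{i=1}^N\varphi(x_i)=-\int_0^NJ\varphi''$ for smooth periodic $\varphi$. That is,
$$
\partial_t\rho=-\partial_x^3\mu .\tag{2}
$$
Put $Z=-\int_0^tJ\,ds$ and $I=\|Z\|_2^2$. Then $Z$ has mean zero, and
$$
Z''=\rho_t-\rho_0,\qquad \sqrt I\le\int_0^t\sqrt D\,ds\le\sqrt{t\Delta(t)}.\tag{3}
$$
Subscripts $t$ and $0$ indicate time, and we omit $t$ when it is clear.

Heuristically, $\hat\mu_k\approx-\mathrm i\pi\hat\rho_k$ for small $k>0$. By (2), a long wave then grows at the rate $\pi k^3$, and waves of length $\ell$ become active at time $\ell^3$. Also, the scaling laws of [12] suggest that an array of bunches of $L$ steps has $\Delta\approx\frac1{2n}L\log L$. So $\Delta$ should measure the bunch size, up to a logarithm. The proofs do not use these heuristics.

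Let $p_s(x)=s/(\pi(x^2+s^2))$ be the Poisson kernel, and define
$$
W(s)=\|p_s*\rho-1\|_2^2=\sum_{k\ne0}e^{-2s|k|}|\hat\rho_k|^2=\frac1N\sum_{i=1}^N\sum_{j\in\mathbb Z}p_{2s}(x_i-x_j)-1 .
$$
The last two formulas show that $W(s)$ is nonincreasing and that $s(1+W(s))$ is nondecreasing. Since $k^2e^{-s|k|}\le s^{-2}$, (3) gives
$$
\big|\sqrt{W_t(s)}-\sqrt{W_0(s)}\big|\le s^{-2}\sqrt I .\tag{4}
$$
We measure the attractive energy at scales up to $\ell$ by
$$
A(\ell)=\frac1{2N}\sum_{i=1}^N\sum_{j>i}\log\Big(1+\frac4{(x_j-x_i)^2}\Big)+\pi\int_1^\ell W(s)\,ds .
$$
Comparing the summands, we find
$$
1+W(1)\le C(1+A(1)),\qquad A(1)\le\frac\varepsilon nR+C(1+W(1)).\tag{5}
$$

Let $\Psi$ be the Schwartz function with $\Psi'=\Phi$, and let $\Psi_\ell=\ell^{-1}\Psi(\cdot/\ell)$. The next lemma is proved in the Appendix.

**Lemma 1.** *For an admissible train and $\ell\ge2$,*
$$
R_0+A_0(\ell)+\ell W_0(\ell)\le C\beta_\ell\le C\ell,\qquad a_\ell\le C\ell\,\|\Psi_\ell*\rho_0\|_1+C\beta_\ell .
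$$

From now on the initial train is admissible.

**Proposition 1.** *For all $t\ge0$ and $\ell\ge2$,*
$$
\Big|A(\ell)-\frac\varepsilon nR-\Delta\Big|\le C(\beta_\ell+\ell^{-3}I).
$$

*Proof.* Comparing Fourier series gives
$$
\log\Big|2\sin\frac{\pi x}N\Big|=-2\pi\int_0^\infty\Big(\sum_{j\in\mathbb Z}p_{2s}(x+jN)-\frac1N\Big)ds .
$$
Moreover, $\pi\int_0^1p_{2s}(r)\,ds=\frac14\log(1+4/r^2)$. Hence, up to a constant independent of the configuration,
$$
E=\frac\varepsilon nR-A(\ell)-\pi\int_\ell^\infty W(s)\,ds .
$$
By (4) and the monotonicity of $W_0$,
$$
\int_\ell^\infty|W_t-W_0|\,ds\le\int_\ell^\infty\Big(2s^{-2}\sqrt{IW_0(\ell)}+s^{-4}I\Big)ds\le\ell W_0(\ell)+2\ell^{-3}I .
$$
Lemma 1 bounds the terms at time zero. ∎

**Proof of Theorem 3(A).** As in [7], we combine an interpolation inequality with the dissipation bound (3). For $s\le\ell$ we have $1+W(s)\le\frac\ell s(1+W(\ell))$. Together with (5) and (4), this gives
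$$
A(\ell)-\frac\varepsilon nR\le C\ell\log\ell\,(1+W(\ell))\le C\log\ell\,(\ell+\ell^{-3}I).
$$
Proposition 1 with $\ell=2+I^{1/4}$ now yields
$$
\Delta\le C(2+I)^{1/4}\log(2+I).\tag{6}
$$
Insert $I\le t\Delta$. For $t\ge2$ we first obtain $\Delta\le Ct$, and then $\Delta^4\le C(2+t\Delta)(\log t)^4$. The claim follows. ∎

## 4 Proof of the Theorems

### 4.1 Useful Lemmas

The aim of this subsection is to bound the repulsive energy $\varepsilon R$, which plays the role of a pressure, in terms of $\Delta$. Write $L_5=\frac1N\sum_bh_b^5$. We take $\varepsilon_0$ so small that $l_{**}\le1/200$.

**Lemma 2.** *There is an absolute constant $C_0$ such that, for $\ell\ge2$,*
$$
L_5\le C_0(1+I),\qquad L\le\frac{C_0}{\log(1/(100\,l_{**}))}A(\ell)+C(1+\ell^{-3}I).
$$

*Proof.* Let $s\ge1$. Let $\mathcal B(s)$ be the set of bunches with $l_{**}h_b\le s\le h_b/100$. Such a bunch has width at most $s$. At points within distance $s$ of its first step, it therefore contributes at least $h_b/(5\pi s)\ge4$ to $p_s*\rho$. Contributions of different bunches add, so
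$$
\|(p_s*\rho-2)_+\|_2^2\ge\frac1{50\pi^2Ns}\sum_{b\in\mathcal B(s)}h_b^2 .\tag{7}
$$

Admissibility gives $p_s*\rho_0\le\frac1\pi+\frac{20}{19}<2$. Hence the left side of (7) is at most $\|p_s*Z''\|_2^2$. By Parseval's identity,
$$\int_0^\infty s^3\|p_s*Z''\|_2^2\,ds=\tfrac38I .$$
A bunch with $h_b\ge200$ belongs to $\mathcal B(s)$ for all $s\in[h_b/200,h_b/100]$. Multiplying (7) by $s^3$ and integrating proves the first bound, since smaller bunches contribute at most $200^4$ to $L_5$.

The left side of (7) is also at most $W(s)$. Integrating over $1\le s\le\ell$ bounds the contribution to $L$ of the bunches with $1/l_{**}\le h_b\le\ell$ by the first term of the second estimate. Smaller bunches contribute at most $1/l_{**}$. Larger ones contribute at most $\ell^{-3}L_5$. ∎

Split $\mu_i=\mu_i^{\rm int}+\mu_i^{\rm ext}$, where $\mu_i^{\rm int}$ collects the interactions of step $i$ with its own bunch.

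**Lemma 3.** *Let $(d_i)$ be periodic. Suppose that on each bunch $b$ it is nondecreasing, has sum zero, and satisfies $|d_i|\le2h_b$. Then*
$$
\sum_{i=1}^N\mu_i^{\rm ext}d_i\le0,\qquad\Big|\frac1N\sum_{i=1}^N\mu_id_i\Big|\le2\sqrt{l_{**}L_5D}.
$$

*Proof.* Steps outside $b$ lie at distance more than $l_{**}$ from $b$, where $V''<0$. So $\mu_i^{\rm ext}$ is nonincreasing along $b$, and Chebyshev's sum inequality gives the first claim.

The oscillation of $\mu$ on $b$ is at most $(l_{**}h_b\int_bJ^2)^{1/2}$, where the integral is over the interval spanned by $b$. Since the $d_i$ sum to zero on $b$,
$$\Big|\sum_{i\in b}\mu_id_i\Big|\le2\Big(l_{**}h_b^5\int_bJ^2\Big)^{1/2}.$$
Now sum over $b$ and use the Cauchy–Schwarz inequality. ∎

**Lemma 4.** *If $\varepsilon_0(n)$ is small enough, then for all $t\ge0$ and $\ell\ge2$,*
$$
A(\ell)+\varepsilon R\le C\big(\Delta+\beta_\ell+\ell^{-3}I+\ell^3D\big).
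$$

*Proof.* Let $d_i$ be $x_i$ minus the mean position of its bunch. Then
$$
\sum_{i\in b}\mu_i^{\rm int}d_i=\binom{h_b}2-\varepsilon\sum_{i<j\in b}(x_j-x_i)^{-n}.
$$
By Lemma 3, pairs within one bunch therefore contribute at most $L/2+2\sqrt{L_5D}$ to $\varepsilon R$.

For the other pairs, divide the period into cells of equal length between $l_{**}/2$ and $l_{**}$. Let $\nu_r$ be the number of steps in cell $r$. The steps in one cell belong to one bunch, so $\sum_r\nu_r^2\le NL$. Two steps in different bunches whose cells are $j$ apart are at distance at least $jl_{**}/3$. These pairs contribute at most
$$
\frac1N\sum_{j\ge1}\Big(\frac3j\Big)^n\sum_r\nu_r\nu_{r+j}\le3^n\zeta(n)L .
$$
Thus $\varepsilon R\le(1+3^n\zeta(n))L+2\sqrt{L_5D}$. By Lemma 2, if $l_{**}$ is small enough in terms of $n$,
$$
\varepsilon R\le\tfrac12A(\ell)+C(1+\ell^{-3}I+\ell^3D).
$$
Combine this with Proposition 1. ∎

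**Proof of Theorem 3(B).** By Jensen's inequality, Lemma 2 and (3),
$$L\le L_5^{1/4}\le C(1+t\Delta)^{1/4}.$$
Now apply part (A). ∎

### 4.2 Proof of Theorem 2: Growth of Long Waves

The next proposition makes the relation $\hat\mu_k\approx-\mathrm i\pi\hat\rho_k$ quantitative. It holds for every configuration, however strongly bunched.

**Proposition 2.** *Let $\ell\ge2$. Define the periodic function $f$ by*
$$
\hat f_k=\frac\pi3(k\ell)^3e^{-k\ell}(\hat\mu_k+\mathrm i\pi\hat\rho_k)\quad(k>0),\qquad \hat f_k=0\quad(k\le0).
$$
*Then*
$$\|f\|_1\le CQ,\qquad Q:=\ell^{-1}\big(1+\varepsilon R+A(\ell)+\ell^3D\big).$$

*Proof.* **1. An exact identity.** We use an analogue of the loop equation of random matrix theory (see, e.g., [6]). Let $q(z)=\frac\pi N\cot\frac{\pi z}N$. For $\operatorname{Im}z>0$ put
$$
G(z)=\sum_{j=1}^Nq(z-x_j),\qquad \Gamma(z)=\sum_{j=1}^N\mu_jq(z-x_j).
$$
The addition formula for the cotangent gives
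$$
q(x_i-x_j)\big(q(z-x_i)-q(z-x_j)\big)=q(z-x_i)q(z-x_j)+\pi^2/N^2 .
$$
Sum this over $i\ne j$ and use $q'=-q^2-\pi^2/N^2$. We obtain
$$
\Gamma=\tfrac12(G^2+\pi^2)+\Sigma,\tag{8}
$$
where
$$
\Sigma(z)=\tfrac12G'(z)-\varepsilon\sum_{i=1}^N\sum_{j>i}\frac{q(z-x_j)-q(z-x_i)}{(x_j-x_i)^{n+1}} .
$$
We also have
$$
g(z):=G(z)+\mathrm i\pi=-2\pi\mathrm i\sum_{k>0}\hat\rho_ke^{\mathrm ikz}.
$$

**2. Small quantities.** Set $z=y+\mathrm i\ell$ and regard all expressions as functions of $y$. Write $O_1$ for a function $F$ with $\|F\|_1\le CQ$. Write $O_2$ for a function $F$ with $\|F\|_2^2\le CQ$. A product of two $O_2$ terms is $O_1$.

For $p\ge0$ we have $\|q^{(p+1)}\|_1\le C_p\ell^{-p-1}/N$. Hence
$$\ell^p\Sigma^{(p)}=O_1,\qquad 0\le p\le3 .$$

Let $\Xi^2=\int_0^\ell sW(s)\,ds$. By the monotonicity of $s(1+W(s))$ and (5),
$$\Xi^2\le C\ell(1+A(\ell))\le C\ell^2Q .$$
Since $\ell^2W(\ell/2)\le8\Xi^2$, Parseval's identity gives
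$$\ell^pg^{(p)}=O_2,\qquad 0\le p\le3 .$$

Now introduce the kernels
$$
K(x)=\frac{\ell^3}{(z-x)^4},\qquad\chi(x)=|K(x)|,
$$
and write $\langle\nu,\kappa\rangle=\int_{\mathbb R}\kappa\,d\nu$. Since $\|\mu(\cdot+r)-\mu\|_2\le|r|\sqrt D$, we have
$$\langle\mu-\mu(y),\chi\rangle=O_2 .$$

We claim that, for $\kappa\in\{K,\chi\}$,
$$
\big\langle(\mu-\mu(y))(\rho-1),\kappa\big\rangle=O_1.\tag{9}
$$
To see this, write $\rho-1=(p_\ell*\rho-1)+\eta'$ with $\eta$ periodic of mean zero. Then $\|p_\ell*\rho-1\|_2\le C\Xi/\ell$, and
$$
\|\eta\|_2^2\le\sum_{k\ne0}\min(\ell^2,k^{-2})|\hat\rho_k|^2\le C\Xi^2 .
$$
After integration by parts, the left side of (9) equals
$$
\int(\mu-\mu(y))\,\kappa\,(p_\ell*\rho-1)\,dx-\int\big(J\kappa+(\mu-\mu(y))\kappa'\big)\eta\,dx .
$$
The kernels satisfy $\int|x-y||\kappa|\,dx\le C\ell$ and $\int(|\kappa|+|x-y||\kappa'|)\,dx\le C$. Substitute $x=y+r$ and apply the Cauchy–Schwarz inequality in $y$. The $L^1$ norm is then at most $C\sqrt D\,\Xi\le CQ$, which proves (9).

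**3. Two averages of the force.** We have
$$\langle\rho,K\rangle=-\tfrac16\ell^3G'''=O_2,\qquad \langle\mu\rho,K\rangle=-\tfrac16\ell^3\Gamma''' .$$
Differentiate (8) three times, using $(G^2/2)'''=GG'''+3G'G''$. This gives
$$
\langle\mu\rho,K\rangle=G\langle\rho,K\rangle+O_1=(\operatorname{Re}G-\mathrm i\pi)\langle\rho,K\rangle+O_1 .
$$
Put $\lambda=\mu(y)-\operatorname{Re}G$. Using (9) and $\int K=0$, we obtain
$$
\langle\mu,K\rangle+\mathrm i\pi\langle\rho,K\rangle=-\lambda\langle\rho,K\rangle+O_1.\tag{10}
$$
By the residue theorem, the left side of (10) is $f(y)$.

To control $\lambda$, we use the identity
$$
2\chi=\ell\operatorname{Re}\partial_z\frac1{z-x}-\operatorname{Im}\frac1{z-x}.
$$
It shows first that
$$
\omega:=\langle\rho,\chi\rangle=\tfrac12(\ell\operatorname{Re}G'-\operatorname{Im}G)=\frac\pi2+O_2 .
$$
By (8), it also gives
$$
\langle\mu\rho,\chi\rangle=\omega\operatorname{Re}G-\frac\ell2\operatorname{Im}G\,\operatorname{Im}G'+O_1=\omega\operatorname{Re}G+O_2+O_1 .
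$$
On the other hand, (9) gives $\langle\mu\rho,\chi\rangle=\omega\mu(y)+O_2+O_1$. Therefore
$$
\lambda\omega=O_2+O_1.\tag{11}
$$

**4. Conclusion.** Let $\theta=\langle\rho,K\rangle/\omega$. Since $|K|=\chi$, we have $|\theta|\le1$. Treating the cases $\omega\ge\pi/4$ and $\omega<\pi/4$ separately, we find
$$
|\theta|\le\frac4\pi\Big(|\langle\rho,K\rangle|+\Big|\omega-\frac\pi2\Big|\Big).
$$
So $\theta$ is both bounded and $O_2$. By (11), $\lambda\langle\rho,K\rangle=\theta\,\lambda\omega=O_1$. Now (10) gives $f=O_1$. ∎

**Proof of Theorem 2.** Let $T=\ell^3\log\ell$. By (2), for $k>0$,
$$
\partial_t\hat\rho_k=\mathrm ik^3\hat\mu_k=\pi k^3\hat\rho_k+\frac{3\mathrm i}{\pi\ell^3}e^{k\ell}\hat f_k .
$$
We solve this unstable equation backward in time, as in the Lyapunov–Perron method:
$$
\hat\rho_k(0)=e^{-\pi k^3T}\hat\rho_k(T)-\frac{3\mathrm i}{\pi\ell^3}\int_0^Te^{k\ell-\pi k^3t}\hat f_k(t)\,dt .
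$$
Multiply by $\hat\Psi(k\ell)$, which vanishes unless $1\le k\ell\le2$. The function $\xi\mapsto\hat\Psi(\xi)e^{\xi-\pi\tau\xi^3}$ is supported in $[1,2]$ and has $C^2$ norm at most $Ce^{-2\tau}$. Its inverse Fourier transform therefore has $L^1(\mathbb R)$ norm at most $Ce^{-2\tau}$. Estimating the first term in $L^2$ and the second in $L^1$, we get
$$
\ell\|\Psi_\ell*\rho_0\|_1\le C\ell^{-2}\,\ell\sqrt{W_T(\ell)}+C\int_0^Te^{-2t/\ell^3}\,\ell\|f(t)\|_1\,\frac{dt}{\ell^3}.\tag{12}
$$

By (3) and (4),
$$\ell\sqrt{W_T(\ell)}\le C\ell+(\ell\log\ell\;\Delta(T))^{1/2}.$$
So the first term on the right of (12) is at most $C(1+\Delta(T))$.

By Proposition 2, Lemma 4 and (3), for $t\le T$,
$$
\ell\|f(t)\|_1\le C\Big(\beta_\ell+\big(1+\ell^{-3}t\big)\Delta(T)+\ell^3D(t)\Big).
$$
Since $\int_0^TD\,dt=\Delta(T)$, the second term is at most $C(\beta_\ell+\Delta(T))$. Lemma 1 now gives $a_\ell\le C(\Delta(T)+\beta_\ell)$. ∎

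### 4.3 Proof of Theorem 4: From Energy to Bunches

We use a concavity argument in the spirit of Levine [9]. While the bunches are small, the energy is nearly concave, and $\Delta$ must grow faster than (6) allows. The argument needs the constant in the next lemma to be less than $2$.

**Lemma 5.** *If $F$ is periodic and Lipschitz with $F''\ge-1$, then*
$$\big\|F+\tfrac12F'^2\big\|_2\le\tfrac32\|F\|_2 .$$

*Proof.* By mollification we may assume that $F$ is smooth. Let
$$\mathcal G(F,h)=\tfrac54h\,(F+h^2/5)_+^2 .$$
Then $\mathcal G_h=\frac54(F+h^2/5)_+(F+h^2)\ge0$. With $h=F'$, the hypothesis gives
$$
-\frac d{dx}\mathcal G\le\mathcal G_h-h\mathcal G_F=\tfrac54(F+h^2/5)_+(F-h^2).
$$
If $F+h^2/5<0$, then also $F-h^2<0$. So the right side is always at most
$$
\tfrac54(F+h^2/5)(F-h^2)=\tfrac94F^2-(F+h^2/2)^2 .
$$
Integrate over a period. ∎

Let $P(t)=P_0+\int_0^t\sqrt D\,ds$, where $P_0\ge e$ is a large constant. By (3), $\sqrt I\le P-P_0$.

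**Proposition 3.** *If $\varepsilon_0$ is small and $P_0$ is large, then at all times*
$$
\Delta\le C_1L\log P+1.8\,P\sqrt D .
$$

*Proof.* Fix $t$. Write $x=x(t)$ and $x^0=x(0)$, and group the indices according to the bunches of $x$.

**1. Concavity.** For a periodic vector $(e_i)$, the second variation of $E$ is
$$
\frac1N\sum_{i=1}^N\sum_{j>i}V''(x_j-x_i)(e_j-e_i)^2 .
$$
Hence the function
$$
E^{\rm ext}=E-\frac1N\sum_b\sum_{i<j\in b}V(x_j-x_i)
$$
is concave on the convex set of trains in which the terraces between the groups have length at least $l_{**}$. This set contains both $x$ and $x^0$.

Within a group, $V(x_j^0-x_i^0)\le\log(2h_b)+C$ and $V(x_j-x_i)\ge-C$. With $e=x^0-x$, we obtain
$$
\Delta\le\frac CN\sum_bh_b^2\log(2h_b)+\frac1N\sum_{i=1}^N\mu_i^{\rm ext}e_i .
$$
Treating $h_b\le P$ and $h_b>P$ separately, the first term is at most $C(L\log P+L_5/P^2)$. By Lemma 2 and $L\ge1$, this is at most $C_1L\log P$.

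Let $d_i$ be $e_i$ minus its mean over the bunch. Inside a bunch, $0\le l_i(0)-l_i(t)\le2$, so Lemma 3 applies to $d$. The vector $e-d$ is constant on each bunch, and the $\mu_i^{\rm int}$ sum to zero there. Therefore
$$
\frac1N\sum\mu_i^{\rm ext}e_i\le\frac1N\sum\mu_i(e_i-d_i)\le\frac1N\sum\mu_ie_i+2\sqrt{l_{**}L_5D}.
$$

Put $U_i=\int_0^tJ_i\,ds$, and let $U(y)=U_i$ for $x_i<y<x_{i+1}$. Then $e_i=U_{i-1}-U_i$, so
$$\frac1N\sum\mu_ie_i=\frac1N\sum l_iJ_iU_i\le\sqrt D\,\|U\|_2 .$$
Take $\varepsilon_0$ so small that $2\sqrt{l_{**}C_0}\le0.03$. By Lemma 2, we have shown that
$$
\Delta\le C_1L\log P+\sqrt D\,\big(\|U\|_2+0.03\sqrt{1+I}\big).\tag{13}
$$

**2. Comparison of $U$ with $Z$.** Let $x_i<y<x_{i+1}$. For almost every $s\le t$, equation (1) gives
$$
J(y,s)-J_i(s)=-\frac d{ds}\Big[\sum_{j>i}(y-x_j(s))_++\sum_{j\le i}(x_j(s)-y)_+\Big].
$$
The bracket vanishes at $s=t$. Denote its value at $s=0$ by $B(y)$. Integrating in $s$ gives
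$$-U=Z+B .$$
Since $U$ is locally constant, $\nu=|Z'(y)|$ is, for almost every $y$, the number of nonzero terms in $B$. These terms are the distances from $y$ to the $\nu$ nearest initial steps on one side. By admissibility,
$$
0.475\,\nu(\nu-1)\le B\le0.525\,\nu(\nu+1).\tag{14}
$$

On the initial terrace $[x_j^0,x_{j+1}^0]$, set
$$
Y(y)=Z(y)+\frac{(y-x_j^0)(x_{j+1}^0-y)}{2l_j(0)} .
$$
Then $|Y-Z|\le\frac12$, $|Y'-Z'|\le\frac12$, and $Y''\ge-1/0.95$. Lemma 5 applied to $0.95\,Y$ gives
$$
\|Y+0.475\,Y'^2\|_2\le1.5\|Y\|_2,\qquad\text{and hence}\qquad\|Y'^2\|_2\le5.27\|Y\|_2 .
$$
By (14), $|B-0.475\,Y'^2|\le0.051\,Y'^2+C$. Consequently,
$$\|U\|_2\le1.77\sqrt I+C .$$
Insert this in (13) and choose $P_0$ large. ∎

**Proof of Theorem 4.** Suppose that $C_1L\log P<\Delta/19$ throughout an interval $[t,t_1]$. On this interval, Proposition 3 gives
$$
\Delta\le1.9\,PP' .\tag{15}
$$
Since $\Delta'=D=P'^2$, it follows that $\Delta P^{-10/19}$ is nondecreasing there.

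By (6), $\Delta\le CP^{1/2}\log P$ at all times. By (3), $P(t)\le C\sqrt{t\Delta(t)}$. Therefore
$$
\frac{P(t_1)^{1/38}}{\log P(t_1)}\le C\frac{P(t)^{10/19}}{\Delta(t)}\le Ct^{5/19}\Delta(t)^{-14/19}.
$$
This first gives $\log P(t_1)\le C\log t$, and then
$$P(t_1)\le Ct^{10}\Delta(t)^{-28}(\log t)^{38}.$$
By (15), $(P^2)'\ge\Delta(t)$ on the interval. Hence
$$
t_1-t\le\frac{P(t_1)^2}{\Delta(t)}\le Ct^{20}\Delta(t)^{-57}(\log t)^{76}.
$$
So $C_1L\log P\ge\Delta/19$ at some time $t'$ in the stated range. Finally, $\log P(t')\le C\log t'$ by Theorem 3(A) and (3). ∎

### 4.4 Proof of Theorem 1 (Random Trains)

The random trains are admissible, so the upper bounds follow from Theorem 3.

Fix $\ell=2^p\ge2$, and put $\gamma_j=\ell^{-1}\sum_{j'\le j}\Phi(j'/\ell)$. By Poisson summation, $\sum_j\Phi(j/\ell)=0$. It follows that
$$
|\gamma_j|\le C(1+|j|/\ell)^{-2},\qquad \sum_j\gamma_je^{-\mathrm ij\vartheta}=\frac{\hat\Phi(\ell\vartheta)}{1-e^{-\mathrm i\vartheta}}\quad(|\vartheta|\le\pi).
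$$
In particular, $\sum_j|\gamma_j|^2\asymp\ell$.

Summation by parts turns the inner sum in $a_\ell$ into $\sum_j\gamma_j(l_{i-j-1}(0)-1)$. By the ergodic theorem, almost surely as $N\to\infty$,
$$
a_\ell\to\mathbb E|S|,\quad S=\sum_j\gamma_j\xi_{-j},\qquad v(s)^2\to\max_{1\le j\le s}\mathbb E(\xi_1+\dots+\xi_j)^2 .
$$

**Case 1.** We have $\mathbb E|S|^2\ge c\ell$ and $\mathbb E|S|^4\le C\ell^2$. Hölder's inequality gives $\lim a_\ell\ge c\ell^{1/2}$. Also $\lim\beta_\ell\le C\log\ell$.

**Cases 2 and 3.** Write $\xi=\sum_rw_r\sigma^{(r)}$. The chain $\sigma^{(p)}$ has correlation $(1-1/\ell)^{|j|}$. Its spectral density is therefore at least $\ell/9$ for $|\vartheta|\le2/\ell$. Hence $S_p=\sum_j\gamma_j\sigma_{-j}^{(p)}$ satisfies $\mathbb E|S_p|^2\ge c\ell^2$. Since $|S_p|\le C\ell$, we get $\mathbb E|S_p|\ge c\ell$. Conditioning on $\sigma^{(p)}$ and using Jensen's inequality,
$$\lim a_\ell\ge w_p\,\mathbb E|S_p|\ge c\,w_p\ell .$$
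Moreover,
$$\mathbb E(\xi_1+\dots+\xi_j)^2\le C\sum_rw_r^2\,j\min(j,2^r).$$
In case 2 these estimates give
$$\lim a_\ell\ge c\ell^H,\qquad \lim\beta_\ell\le C\ell^{2H-1}.$$
In case 3 they give
$$\lim a_\ell\ge c\ell(\log\ell)^{-2},\qquad \lim\beta_\ell\le C\ell(\log\ell)^{-3}.$$

In all three cases, $\lim\beta_\ell$ is negligible compared with $\lim a_\ell$ as $\ell\to\infty$. Given $t\in[t_0,T^{11}]$, take the largest $\ell=2^p$ with $\ell^3\log\ell\le t$. Only finitely many values of $\ell$ occur, so the limits above apply to all of them once $N$ is large. Theorem 2 and the monotonicity of $\Delta$ then give $\Delta(t)\ge c\phi(t)$. This proves (A).

Inserting this bound in Theorem 4 proves (B), after $t_0$ is increased if necessary. ∎

## Appendix A. Proof of Lemma 1: The Initial Train

Admissibility gives $|u_{i+j}-u_i|\le|j|/20$. Hence $v(s)\le s/20$, $\beta_\ell\le C\ell$, and $R_0+A_0(1)\le C$. By the triangle inequality, for $s\ge1$ and all $j$,
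$$
\Big(\frac1N\sum_{i=1}^N(u_{i+j}-u_i)^2\Big)^{1/2}\le\Big(1+\frac{2|j|}s\Big)v(s).\tag{16}
$$
In particular $v(\ell)\le5v(\ell/2)$, so $v(\ell)^2/\ell\le C\beta_\ell$ for $\ell\ge2$.

Let $y=x_i(0)+r$ with $0\le r<l_i(0)$. Then
$$y-x_{i-j}(0)=r+j+u_i-u_{i-j}.$$
For $s\ge1$ we have $\sum_jp_s(r+j)=1+O(e^{-2\pi s})$ and $|p_s'(x)|\le Cs(s+|x|)^{-3}$. Therefore
$$
|p_s*\rho_0(y)-1|\le Ce^{-2\pi s}+C\sum_j\frac{s\,|u_i-u_{i-j}|}{(s+|j|)^3}.
$$
By Minkowski's inequality and (16),
$$W_0(s)\le C\,\frac{1+v(s)^2}{s^2}.$$
This proves the first assertion.

For the second assertion, Poisson summation gives
$$\sum_j\Psi\Big(\frac{r+j}\ell\Big)=\sum_j\Phi\Big(\frac j\ell\Big)=0 .$$
Taylor expansion therefore yields
$$
\Big|\ell\,\Psi_\ell*\rho_0(y)+\frac1\ell\sum_j\Phi\Big(\frac j\ell\Big)u_{i-j}\Big|\le\frac C{\ell^2}\sum_j\frac{|u_i-u_{i-j}|+|u_i-u_{i-j}|^2}{(1+|j|/\ell)^4}.
$$
By admissibility and (16), the average of the right side over $i$ is at most $C(1+v(\ell)^2/\ell)\le C\beta_\ell$. Integrating over $0\le r\le0.95$ and averaging over $i$ completes the proof. ∎

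## References

[1] J. G. Conlon, Bounds on coarsening rates for the Lifschitz–Slyozov–Wagner equation, arXiv:0911.4935.

[2] G. Dal Maso, I. Fonseca, G. Leoni, Analytical validation of a continuum model for epitaxial growth with elasticity on vicinal surfaces, *Arch. Ration. Mech. Anal.* 212 (2014).

[3] C. Eichenberg, Special solutions to a non-linear coarsening model with local interactions, arXiv:1803.02210.

[4] Y. Gao, J.-G. Liu, J. Lu, Continuum limit of a mesoscopic model with elasticity of step motion on vicinal surfaces, *J. Nonlinear Sci.* 27 (2017).

[5] M. Helmers, B. Niethammer, J. J. L. Velázquez, Mathematical analysis of a coarsening model with local interactions, arXiv:1509.04917.

[6] K. Johansson, On fluctuations of eigenvalues of random Hermitian matrices, *Duke Math. J.* 91 (1998).

[7] R. V. Kohn, F. Otto, Upper bounds on coarsening rates, *Comm. Math. Phys.* 229 (2002), 375–395.

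[8] A. Krasteva, H. Popova, N. Akutsu, V. Tonchev, Time scaling relations for step bunches from models with step-step attractions (B1-type models), arXiv:1511.06298.

[9] H. A. Levine, Some nonexistence and instability theorems for solutions of formally parabolic equations of the form $Pu_t=-Au+\mathcal F(u)$, *Arch. Ration. Mech. Anal.* 51 (1973).

[10] F. Liu, J. Tersoff, M. G. Lagally, Self-organization of steps in growth of strained films on vicinal substrates, *Phys. Rev. Lett.* 80 (1998), 1268–1271.

[11] T. Luo, Y. Xiang, N. K. Yip, Energy scaling and asymptotic properties of step bunching in epitaxial growth with elasticity effects, *Multiscale Model. Simul.* 14 (2016), 737–771.

[12] T. Luo, Y. Xiang, N. K. Yip, Energy scaling and asymptotic properties of one-dimensional discrete system with generalized Lennard–Jones $(m,n)$ interaction, arXiv:2004.12279.

[13] T. Luo, Y. Xiang, N. K. Yip, Bunching instability and asymptotic properties in epitaxial growth with elasticity effects: continuum model, arXiv:2204.10051.

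[14] J. Tersoff, Y. H. Phang, Z. Zhang, M. G. Lagally, Step-bunching instability of vicinal surfaces under stress, *Phys. Rev. Lett.* 75 (1995), 2730–2733.

[15] Y. Xiang, Derivation of a continuum model for epitaxial growth with elasticity on vicinal surface, *SIAM J. Appl. Math.* 63 (2002), 241–258.
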